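# Fractal Basin Boundaries in Supercritical Hořava-Lifshitz Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The vacuum Bianchi type VIII and IX models of λ-R gravity depend on a parameter $v$, with General Relativity at $v=1/2$. For $v\in(1/2,1)$, the Kasner circle map is known to be chaotic on a Cantor set $C$. We determine the asymptotics toward the singularity of every solution of the differential equations in this range. Apart from twelve orbits, each solution converges to a stable Kasner state or follows an infinite heteroclinic chain in $C$. The oscillatory solutions form a set that is locally $C^\infty$-diffeomorphic to $C\times\mathbb R^3$. Its closure is the common boundary of the three Kasner basins, and its Hausdorff codimension is asymptotic to $(4\sqrt3/\pi^2)\sqrt{v-1/2}$ as General Relativity is approached.

## 1 Introduction

In the picture of Belinskiĭ, Khalatnikov and Lifshitz [4], a generic spacelike singularity in General Relativity (GR) is approached through an endless sequence of Kasner states. The basic models are the vacuum Bianchi type VIII and IX solutions. One can test the robustness of this picture by deforming the theory. The λ-R models do so by changing only the kinetic term of the action, as in Hořava-Lifshitz gravity [13].

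Hell, Lappicy and Uggla [12] wrote the class A equations of these models as

$$\Sigma_\alpha'=4v(1-\Sigma^2)\Sigma_\alpha+\mathcal S_\alpha,\qquad N_\alpha'=-2(2v\Sigma^2+\Sigma_\alpha)N_\alpha, \tag{1.1}$$

with the constraints $\Sigma_1+\Sigma_2+\Sigma_3=0$ and $\Sigma^2+\Omega=1$, where

$$\begin{aligned}
\Sigma^2&:=\tfrac16(\Sigma_1^2+\Sigma_2^2+\Sigma_3^2),\\
\Omega&:=N_1^2+N_2^2+N_3^2-2N_1N_2-2N_2N_3-2N_3N_1,\\
\mathcal S_\alpha&:=-4\big[(N_\beta-N_\gamma)^2-N_\alpha(2N_\alpha-N_\beta-N_\gamma)\big].
\end{aligned}$$

Throughout, $(\alpha\beta\gamma)$ is a permutation of $(123)$. The singularity lies at $\tau\to\infty$, and GR is the case $v=1/2$. The constraints define a smooth four-dimensional manifold $M$. The type VIII and IX solutions fill the open set $X:=\{N_1N_2N_3\ne0\}$, which consists of eight sign sectors.

The set $N=0$ is the Kasner circle $\mathrm K^\circ$ of equilibria. The variable $N_\alpha$ is unstable in the interior of the arc $A_\alpha:=\{\Sigma_\alpha\le-2v\}\subset \mathrm K^\circ$. Type II orbits, which have one nonzero $N_\alpha$, join points of $\mathrm K^\circ$ and induce the Kasner circle map $\mathcal K$.

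We consider the *supercritical case* $v\in(1/2,1)$, where the arcs $A_\alpha$ are disjoint. The complement $S$ of their interiors consists of three closed stable arcs $S_1,S_2,S_3$, which $\mathcal K$ fixes pointwise. The circle splits according to the fate of its points:

$$F_j:=\{p:\ \mathcal K^n(p)\in S_j\text{ for some }n\ge 0\},\qquad C:=\mathrm K^\circ\setminus(F_1\cup F_2\cup F_3).$$

The main theorem of [12] identifies GR as a bifurcation of the map $\mathcal K$. In the supercritical case, $C$ is a Cantor set of measure zero on which $\mathcal K$ is chaotic, and [12] gives upper and lower bounds for its dimension. The consequences for the flow (1.1) were left as conjectures.

Two recent papers address these conjectures.

- Beatriz, Bonotto and Lappicy [1] show that all supercritical type IX solutions approach the union of the type I and II sets. They leave type VIII open, as well as the generic convergence to $S$ conjectured in [12, Conjecture 7.4].
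- Sprink and Lappicy [19] prove [12, Conjectures 7.1 and 7.2]. Each chain in $C$ has a Lipschitz stable manifold of codimension one, and these manifolds form a continuous foliation.

These theorems do not say whether other oscillatory solutions exist, how large the oscillatory set is, or how it separates the convergent solutions. We answer these three questions.

We say that a solution $x(\tau)$ *follows the chain of* $p\in C$ if there are $c,L>0$ and times $t_n>0$, with $t_{n+1}\ge(1+c)t_n$, such that for all $n\ge 0$:

- the point $x(t_n)$ is within $Le^{-ct_n}$ of $\mathcal K^n(p)$;
- the segment $x([t_n,t_{n+1}])$ lies within $Le^{-ct_n}$ of a type II orbit from $\mathcal K^n(p)$ to $\mathcal K^{n+1}(p)$.

**Theorem 1.1.** *Let $v\in(1/2,1)$ and $\delta(v):=\dim_H C$.*

**(i) Classification.** *The set $X$ is the disjoint union of the following invariant sets:*

- *three open basins $B_j$, whose solutions converge to a point of $\operatorname{int}S_j$;*
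- *a set $E$ of twelve type VIII orbits, which converge to type $\mathrm{VI}_0$ equilibria;*
- *a set $O$, each solution of which follows the chain of a point of $C$.*

**(ii) Smooth structure.** *Every point of $O$ has a neighborhood $U$ in $X$ and a $C^\infty$ submersion $\Phi:U\to\mathrm K^\circ$ such that*

$$O\cap U=\Phi^{-1}(C),\qquad B_j\cap U=\Phi^{-1}(F_j),\quad j=1,2,3.$$

*The solution through $y\in O\cap U$ follows the chain of $\Phi(y)$.*

**(iii) Fractal boundary.** *The set $O$ meets all eight sectors, and in $X$,*

$$\partial B_1=\partial B_2=\partial B_3=O\cup E,\qquad \dim_H O=3+\delta(v)<4.$$

*In suitable arbitrarily small neighborhoods of any point of $O$, the $(3+\delta)$-dimensional Hausdorff measure of $O$ is positive and finite. In these neighborhoods, the points within distance $\varepsilon$ of $O$ have volume comparable to $\varepsilon^{1-\delta}$.*

**(iv) Bifurcation.** *As $v\downarrow1/2$,*

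$$4-\dim_HO\sim\frac{4\sqrt3}{\pi^2}\sqrt{v-\tfrac12}.$$

Thus, near each oscillatory solution, the partition of the state space by fate is the partition of the Kasner circle times $\mathbb R^3$, up to a smooth change of coordinates. The basins have the Wada property [14], and their uncertainty exponent [11] is $1-\delta(v)$.

The theorem extends the attractor theorem of [1] to type VIII and proves [12, Conjecture 7.4]. It also gives $C^\infty$ stable manifolds for the chains treated in [19], and shows that such manifolds account for all oscillatory solutions.

Several ingredients come from earlier work. The monotone functions in Section 3 are from [12], and the saddle character of the type $\mathrm{VI}_0$ equilibria was noted in [1]. Correcting a function to remove fast oscillations is familiar from type $\mathrm{VII}_0$, see [21]. In GR, the attractor theorems are due to Ringström [18] and Brehm [5]. The fast decay of errors along chains underlies the shadowing results [2, 15, 17]. Cornish and Levin [8] studied fractal basins numerically in GR, by introducing artificial exits.

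The reflection group in Section 2 is that of the cosmological billiard [9]. The dimension of its limit set was studied by McMullen [16], and we claim no novelty for the hyperbolic geometry used here. The main new step is the construction of $\Phi$. It rests on the fact that, in logarithmic variables, all derivatives of the flow grow subexponentially, while the deviations from the type II dynamics decay exponentially.

Section 2 collects the facts about types I and II. Section 3 proves an attractor theorem with uniform estimates, and Section 4 describes single bounces and the basins. Section 5 proves (i) and (ii), and Section 6 proves (iii) and (iv). Section 7 states some open problems.

## 2 Bianchi types I and II

From now on $v\in(1/2,1)$ is fixed. Unless stated otherwise, $c$ and $L$ are positive constants that depend only on $v$ and may change from line to line.

We regard $\Sigma$ as a vector in the plane $\Sigma_1+\Sigma_2+\Sigma_3=0$, with norm $|\Sigma|^2:=\Sigma^2$. The Taub point $\mathrm T_1=(2,-1,-1)$ and its permutations are unit vectors. We label the stable arcs so that $\mathrm T_j\in S_j$. Distances in $M$ are measured by the maximum of $|\Sigma-\tilde\Sigma|$ and the three $|N_\alpha-\tilde N_\alpha|$. On $\mathrm K^\circ$ we use arc length.

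On $M$, the system (1.1) reads

$$\begin{aligned}
\Sigma'&=4\sum_\alpha N_\alpha^2(\mathrm T_\alpha+v\Sigma)+4\sum_\alpha N_\beta N_\gamma(\mathrm T_\alpha-2v\Sigma),\\
N_\alpha'&=\mu_\alpha N_\alpha,\qquad \mu_\alpha:=-2(2v\Sigma^2+\Sigma_\alpha).
\end{aligned}\tag{2.1}$$

Set $q:=\max_{\alpha\neq\beta}|N_\alpha N_\beta|$. The union of the type I and II sets is $\mathcal A:=\{q=0\}$. The constraint gives

$$\Sigma^2\le1+6q,\qquad |N|^2\le 1+6q,$$

so the sets $\{q\le\varepsilon\}$ are compact neighborhoods of $\mathcal A$ in $M$.

### 2.1 Type II orbits

For $|\Sigma|<1/v$, let $\theta_\alpha(\Sigma)\in(-\pi/2,\pi/2)$ be the signed angle between $\mathrm T_\alpha$ and $\Sigma+\mathrm T_\alpha/v$. The term with $N_\alpha^2$ in (2.1) does not change this angle. Hence

$$\theta_\alpha'=\sum_{(i,l)\ne(\alpha,\alpha)}N_iN_l\,f_{il}(\Sigma) \tag{2.2}$$

with smooth functions $f_{il}$.

In particular, type $\mathrm{II}_\alpha$ orbits project to chords on lines through $-\mathrm T_\alpha/v$. Let $\sigma_\alpha$ be the involution of $\mathrm K^\circ$ that exchanges the ends of each chord. Then $\mathcal K=\sigma_\alpha$ on $A_\alpha$, and $\theta_\alpha\circ\sigma_\alpha=\theta_\alpha$. The function $\theta_\alpha$ is a smooth coordinate on $\operatorname{int}A_\alpha$. At the endpoints of $A_\alpha$, the lines are tangent to the circle.

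The map $\sigma_\alpha$ is the restriction of the inversion in the circle with center $-\mathrm T_\alpha/v$ and radius $\sqrt{v^{-2}-1}$. This circle is orthogonal to $\mathrm K^\circ$, and

$$|D\sigma_\alpha|=\frac{1-v^2}{1+v^2+v\Sigma_\alpha}\le\Lambda:=\frac{1+v}{1-v}.$$

For $\beta\ne\alpha$ we have $\sigma_\alpha(A_\beta)\subset\operatorname{int}A_\alpha$, and $|D\sigma_\alpha|\le\nu$ on $A_\beta$ for some $\nu<1$.

### 2.2 The Cantor set

Let $\Gamma$ be the group generated by $\sigma_1,\sigma_2,\sigma_3$. For a word $a_0\dots a_n$ without consecutive repetitions, put

$$G_n:=\sigma_{a_0}\circ\dots\circ\sigma_{a_{n-1}},\qquad G_0:=\mathrm{id}. \tag{2.3}$$

Then $G_n(A_{a_n})$ is a subarc of $A_{a_0}$ of length at most $2\pi\nu^n$.

**Lemma 2.1.** *The sets $C$ and $F_j$ are $\Gamma$-invariant. Every $\Gamma$-orbit contains $C$ in its closure. In particular, $C\subset\overline{F_j}$ for each $j$, and $C$ is the limit set of $\Gamma$.*

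*Proof.* One of the points $p$ and $\sigma_\alpha(p)$ lies in $A_\alpha$, and $\mathcal K$ maps it to the other. They therefore have the same fate, which proves invariance.

If $p\in C$ and $\mathcal K^n(p)\in A_{a_n}$ for all $n$, then the arcs $G_n(A_{a_n})$ shrink to $p$. Every $\Gamma$-orbit meets $A_{a_n}$, and hence meets each of these arcs. Finally, $C$ is closed, invariant and nonempty, so it contains the limit set. ∎

Thus $\Gamma$ is generated by reflections in three geodesics of the Poincaré disk with disjoint closures. It is convex cocompact, non-elementary and of the second kind. Let $\Gamma^+$ be its orientation-preserving subgroup. We use the following results of Patterson and Sullivan [20].

**Proposition 2.2.** *The dimension $\delta$ of $C$ equals the critical exponent of $\Gamma$, and $0<\delta<1$. The $\delta$-dimensional Hausdorff measure of $C$ in a ball of radius $\varepsilon\le1$ centered on $C$ is comparable to $\varepsilon^\delta$. The bottom $\lambda_0$ of the Laplace spectrum of $\mathbb H^2/\Gamma^+$ equals $\delta(1-\delta)$ if $\delta>1/2$, and equals $1/4$ otherwise.*

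## 3 Bianchi types VIII and IX

### 3.1 The attractor

Introduce $\Sigma_\pm$ by $\Sigma_1=-2\Sigma_+$ and $\Sigma_{2,3}=\Sigma_+\pm\sqrt3\Sigma_-$, and let $N_\pm:=N_2\pm N_3$. Then $\Sigma^2=\Sigma_+^2+\Sigma_-^2$ and $\Omega=N_-^2+N_1(N_1-2N_+)$. The evolution equations give

$$\begin{aligned}
\Sigma_+'&=2\Omega(1+2v\Sigma_+)+6N_1(N_+-N_1),\\
\Sigma_-'&=4v\Omega\Sigma_-+2\sqrt3N_-(N_+-N_1),\\
N_\pm'&=-2(2v\Sigma^2+\Sigma_+)N_\pm-2\sqrt3\Sigma_-N_\mp.
\end{aligned}\tag{3.1}$$

There are two type $\mathrm{VI}_0$ equilibria,

$$N_1=N_+=\Sigma_-=0,\qquad\Sigma_+=-\frac1{2v},\qquad N_-^2=1-\frac1{4v^2}. \tag{3.2}$$

Axis permutations give six in total.

**Proposition 3.1.** *Every solution in $X$ exists and is bounded for $\tau\ge0$. It either converges to one of these six equilibria or has its $\omega$-limit set in $\mathcal A$. The first alternative holds on a set $E$ of exactly twelve orbits, all of type VIII.*

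*Proof.* We use $D:=|N_1N_2N_3|$, which satisfies $D'=-12v\Sigma^2D$. We also use

$$u:=\log\frac{|N_2N_3|}{(2v+\Sigma_+)^2},$$

which is $-\log Z_{\rm sup}$ in the notation of [12]. From (3.1) and $\Omega=1-\Sigma^2$,

$$u'=-4\,\frac{W+3N_1(N_+-N_1)}{2v+\Sigma_+},\qquad W:=(1+2v\Sigma_+)^2+(4v^2-1)\Sigma_-^2. \tag{3.3}$$

*Boundedness.* In this paragraph and the next two, constants may depend on $D(0)$. Order the variables so that $|N_1|\le|N_2|\le|N_3|$. Then $|N_1|\le D^{1/3}$ and $|N_1N_2|\le D^{2/3}$, while

$$1-\Sigma^2=\Omega=(N_3-N_1-N_2)^2-4N_1N_2.$$

Hence $\Sigma$, $N_1$ and $N_3-N_2$ are bounded. In particular, the solution exists for all $\tau\ge0$.

Consider a time interval on which $|N|\ge R$, with $R$ large. On it, the same two variables remain large and have the same sign. By symmetry, assume that they are $N_2,N_3>0$. With $\epsilon:=1/N_+$ we have $N_1N_+=O(\epsilon)$, and so $\Sigma^2+N_-^2=1+O(\epsilon)$. In particular, $v-\frac12\le 2v+\Sigma_+\le4$.

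By (3.1), the function $w:=\Sigma_-N_-/N_+$ satisfies

$$w'=2\sqrt3(N_-^2-\Sigma_-^2)+O(\epsilon).$$

Combining this with (3.3), we obtain

$$\Big(u-\frac{4v^2-1}{4\sqrt3}\,w\Big)'\le-(1+2v\Sigma_+)^2-\frac{4v^2-1}{2}(1-\Sigma_+^2)+O(\epsilon).$$

The first two terms on the right have a negative maximum over $|\Sigma_+|\le1$, because $v>1/2$. The function on the left therefore decreases if $R$ is large. It equals $2\log N_+ +O(1)$, so $|N|$ is bounded.

*Limit sets.* The $\omega$-limit set $\omega$ is compact and invariant, and $D$ is constant on it. Suppose that this constant is positive. Then $\Sigma=0$ and $\Omega=1$ on $\omega$. By (2.1), the three numbers $N_\alpha^2+N_\beta N_\gamma$ agree, that is,

$$(N_\alpha-N_\beta)(N_\alpha+N_\beta-N_\gamma)=0$$

for all permutations. If the $N_\alpha$ are all equal, then $\Omega\le0$. Otherwise some $N_\gamma$ differs from both of the others, and the equations force $N_\gamma=0$. Both cases are impossible, so $D=0$ on $\omega$.

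Now take an orbit with $N_1=0$ and $N_2N_3\ne0$ that is bounded backward in time. Along it $|\Sigma_+|\le1$, and $u$ is bounded above and nonincreasing. Thus $u$ has a finite limit as $\tau\to-\infty$. On the $\alpha$-limit set we then have $N_2N_3\neq0$ and $W=0$. Hence $N_-\neq0$ there, and the equation for $\Sigma_-$ forces $N_+=0$. So the orbit converges backward to an equilibrium (3.2).

It follows that either $\omega\subset\mathcal A$, or $\omega$ contains one of the six equilibria, say $e$ given by (3.2).

*The equilibria.* At $e$, the eigenvalue associated with $N_1$ is $\mu_1=-3/v$. Within $N_1=0$, the eigenvalues are $4v\Omega>0$ and those of

$$\begin{pmatrix}4v\Omega&2\sqrt3N_-\\-2\sqrt3N_-&0\end{pmatrix},$$

which has positive trace and determinant. So $e$ is hyperbolic, and $W^s(e)\setminus\{e\}$ consists of two orbits of type VIII.

The Butler-McGehee lemma [10] states that if a compact $\omega$-limit set properly contains a hyperbolic equilibrium $e$, then it meets $W^s(e)\setminus\{e\}$. This is excluded by $D=0$. Hence $\omega=\{e\}$. ∎

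### 3.2 Uniform estimates

**Lemma 3.2.** *There are $\varepsilon_0,c_0>0$ such that every solution with $q(0)\le\varepsilon_0$ satisfies*

$$q(t)\le Lq(0)e^{-c_0t},\qquad \int_s^t|N|^2\,d\tau\le\eta(t-s)+L_\eta,$$

*for all $0\le s\le t$ and all $\eta>0$. The constant $L_\eta$ does not depend on the solution.*

*Proof.* On a type $\mathrm{II}_\alpha$ orbit,

$$\Sigma_\alpha'=4(2+v\Sigma_\alpha)N_\alpha^2\ge8(1-v)N_\alpha^2,\qquad |\Sigma_\alpha|\le2.$$

Thus $\int|N|^2\le 1/(2(1-v))$ along every orbit in $\mathcal A$. By compactness and continuous dependence, for each $T$ there is $\varepsilon(T)>0$ such that

$$q(0)\le\varepsilon(T)\quad\Longrightarrow\quad\int_0^T|N|^2\le L_0:=\frac1{1-v}. \tag{3.4}$$

Since $\Sigma_\alpha\le2|\Sigma|\le2-\Omega$ and $|\Omega|\le 2|N|^2$, we have

$$(\log|N_\beta N_\gamma|)'=-8v\Sigma^2+2\Sigma_\alpha\le-4(2v-1)+12|N|^2.$$

Choose $T$ with $4(2v-1)T\ge12L_0+1$. If $q(0)\le\varepsilon(T)$, then $q(T)\le q(0)/e$, and $q\le Lq(0)$ on $[0,T]$. Iteration gives the first estimate.

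After a time that depends only on $\eta$, we therefore have $q\le\varepsilon(L_0/\eta)$ forever. Applying (3.4) on consecutive intervals of length $L_0/\eta$ gives the second estimate. ∎

We decrease $\varepsilon_0$ so that these solutions stay in a compact subset of $|\Sigma|<1/v$. In each sector we now use the variables

$$z=(\Sigma,h),\qquad h_\alpha:=-\log|N_\alpha|.$$

We regard (2.1) as a vector field on the whole five-dimensional $z$-space, with flow $\varphi_t$.

**Lemma 3.3.** *Let $k\ge1$ and $\eta>0$. For $t\ge 0$, at all points $z\in X$ with $q\le\varepsilon_0$, the derivatives of order $k$ of $(t,z)\mapsto\varphi_t(z)$ are bounded by $L_{k,\eta}e^{\eta t}$.*

*Proof.* Along these solutions, the vector field and each of its derivatives in $z$ are uniformly bounded. A solution $(\xi,\zeta)$ of the variational equation, with $\xi$ the $\Sigma$-component, satisfies

$$|\xi'|\le L|N|^2(|\xi|+|\zeta|),\qquad|\zeta'|\le L|\xi|.$$

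For $0<\epsilon\le1$, the norm $|\xi|+\epsilon|\zeta|$ therefore grows at a rate of at most $L(\epsilon^{-1}|N|^2+\epsilon)$. By Lemma 3.2 with $\eta=\epsilon^2$, the linear propagator from time $s$ to time $t\geq s$ has norm at most $L_\epsilon e^{2L\epsilon(t-s)}$. Since $\epsilon$ is arbitrary, this proves the claim for first derivatives in $z$.

Higher derivatives in $z$ solve the same linear equation, with a forcing term that is polynomial in the lower derivatives and has bounded coefficients. Duhamel's formula and induction give the bound. Time derivatives are expressed through the vector field. ∎

## 4 Bounces and basins

**Lemma 4.1.** *Let $J\subset\operatorname{int}A_\alpha$ be compact.*

*(a) There is $m>0$ such that the following holds for all small $\rho>0$. A solution in $X$ that starts within $\rho$ of $p\in J$ stays within $2\rho$ of $p$ until $|N_\alpha|$ reaches $\rho$, which happens in finite time. During this period, $\mu_\alpha\ge m$ and $\mu_\beta,\mu_\gamma\le-m$.*

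*(b) For every $\rho>0$ there is $\varepsilon>0$ with the following property. A solution in $X$ that starts within $\varepsilon$ of $p\in J$ comes within $\rho$ of $\sigma_\alpha(p)$ at some time $s$, and $|N_\alpha(\tau)|\ge|N_\alpha(0)|$ on $[0,s]$.*

*Proof.* (a) The bounds on the rates hold in a neighborhood of $J$. While the solution is there and $|N_\alpha|\le\rho$, they give $\int|N|^2\le3\rho^2/(2m)$. Since $|\Sigma'|\le L|N|^2$, the vector $\Sigma$ moves by $O(\rho^2)$, and the claim follows.

(b) By compactness, it suffices to prove the conclusion along a subsequence of any sequence of solutions $x_k$ with $x_k(0)\to p\in J$. Fix a small $\rho_1$ as in (a), and let $s_k$ be the first time at which $|N_\alpha|=\rho_1$.

On $[0,s_k]$, the variable $|N_\alpha|$ increases, while $N_\beta,N_\gamma$ decay exponentially from initial values that tend to zero. By (2.2), the change in $\theta_\alpha$ tends to zero. A subsequence of $x_k(s_k)$ therefore converges to a point on a type II orbit from $p$ to $\sigma_\alpha(p)$.

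The orbit of this point comes within $\rho/2$ of $\sigma_\alpha(p)$ in finite time, with $|N_\alpha|$ bounded away from zero on the way. Continuous dependence completes the proof. ∎

Let $B_j\subset X$ be the set of points whose solutions converge to a point of $\operatorname{int}S_j$.

**Lemma 4.2.** *Every $p\in F_j$ has a neighborhood $V$ in $M$ with $V\cap X\subset B_j$. In particular, $B_j$ is open.*

*Proof.* By Lemma 4.1(b) and induction on the number of iterates needed to reach $S_j$, we may assume that $p\in S_j$.

If $p\in\operatorname{int}S_j$, then all three rates are negative near $p$. A solution that starts near $p$ has exponentially decaying $N$, and $\Sigma$ moves by $O(|N(0)|^2)$. It thus converges to a Kasner point near $p$.

It remains to treat an endpoint $p$ of some $A_\alpha$. Choose a small neighborhood $V_0$ of $p$ on which $\mu_\beta,\mu_\gamma\le-m<0$. Let a solution in $X$ start within $\varepsilon$ of $p$. While it stays in $V_0$, we have $|N_\beta|,|N_\gamma|\le\varepsilon e^{-m\tau}$, and hence

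$$\theta_\alpha(\Sigma)=\theta_\alpha(p)+O(\varepsilon),\qquad \Sigma^2+N_\alpha^2=1+O(\varepsilon).$$

The line $\theta_\alpha=\theta_\alpha(p)$ meets the closed unit disk only at $p$. These relations therefore keep the solution within a distance $o(1)$ of $p$ as $\varepsilon\to0$. For small $\varepsilon$, it never leaves $V_0$.

Now

$$\Sigma_\alpha'=4(2+v\Sigma_\alpha)N_\alpha^2+O(e^{-m\tau}),$$

and $2+v\Sigma_\alpha$ is bounded below by a positive constant. So $N_\alpha^2$ is integrable. Consequently $\Sigma$ converges, and the solution tends to a point $p_*\in\mathrm K^\circ$ near $p$. The same equation gives $\Sigma_\alpha(\tau)\le\Sigma_\alpha(p_*)+O(e^{-m\tau})$.

If $p_*\in A_\alpha$, then

$$\mu_\alpha=4v\Omega-2(2v+\Sigma_\alpha)\ge-Le^{-m\tau}.$$

This keeps $|N_\alpha|$ bounded away from zero, a contradiction. Hence $p_*\in\operatorname{int}S_j$. ∎

By compactness, Lemma 4.2 has the following uniform version:

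> **(4.1)** For each $r>0$ there is $\varepsilon>0$ such that, if $p\in F_j$ and $\operatorname{dist}(p,C)\ge r$, then all points of $X$ within $\varepsilon$ of $p$ belong to $B_j$.

We define

$$O:=X\setminus(B_1\cup B_2\cup B_3\cup E).$$

For $x\in O$, Proposition 3.1 gives $\omega(x)\subset\mathcal A$. Being compact and invariant, $\omega(x)$ contains Kasner points. By Lemma 4.2, all of them lie in $C$.

## 5 Proof of Theorem 1.1 (i) and (ii)

Let $J_r:=\{p\in\mathrm K^\circ:\operatorname{dist}(p,C)\le r\}$. Fix $r>0$ so small that $J:=J_{3\Lambda r}$ is disjoint from $S$. Let $m$ be a constant as in Lemma 4.1(a) for all three sets $J\cap A_\alpha$. Fix $\kappa>0$ with $2\kappa\le m$ and $3\kappa<c_0$.

For a large time $\tau_0\ge 1$, we consider solutions in $X$ such that

$$q(\tau)\le e^{-3\kappa\tau}\le\varepsilon_0\qquad\text{for all }\tau\ge\tau_0. \tag{5.1}$$

If one of the variables $|N_\alpha|$ is at least $e^{-\kappa\tau}$, then the other two are at most $e^{-2\kappa\tau}$.

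Call $t\ge\tau_0$ an *entrance time with index $\alpha$* if

$$|N_\alpha(t)|=e^{-\kappa t}\qquad\text{and}\qquad p(t):=\Sigma(t)/|\Sigma(t)|\in J\cap A_\alpha.$$

At such a time, the solution is within $Le^{-\kappa t}$ of the Kasner point $p(t)$.

The proof has six steps. Constants in the estimates do not depend on $\tau_0$.

**First step: From one entrance time to the next.**

Let $t$ be an entrance time with index $\alpha$ and $p(t)\in J_{2r}$. Then $\sigma_\alpha(p(t))\in J_{2\Lambda r}\cap A_\beta$ for some $\beta\ne\alpha$. Let $t^+$ be the first time after $t$ at which $|N_\beta|=e^{-\kappa\tau}$. We claim that, for large $\tau_0$, this time exists and is an entrance time with index $\beta$, and that

$$|N_\beta|,|N_\gamma|\le e^{-\kappa\tau}\ \text{ on }[t,t^+],\qquad t^+\ge(1+c)t. \tag{5.2}$$

Fix a small $\rho$. By Lemma 4.1(b), the solution comes within $\rho$ of $\sigma_\alpha(p(t))$, with $|N_\alpha|\ge e^{-\kappa\tau}$ on the way. Up to that time, $|N_\beta|,|N_\gamma|\le e^{-2\kappa\tau}$.

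Then Lemma 4.1(a) applies with the index $\beta$. The quantity $e^{\kappa\tau}|N_\gamma|$ decreases. The quantity $e^{\kappa\tau}|N_\beta|$ increases, and it reaches $1$ before $|N_\beta|$ reaches $\rho$. At that time the solution is within $2\rho$ of $\sigma_\alpha(p(t))$. This proves the claim, except for the lower bound on $t^+$.

For that bound, note that $\Sigma$ travels a distance bounded below, since the arcs $A_\alpha$ and $A_\beta$ are separated. On the other hand,

$$|\Sigma'|\le L|N|^2\le Le^{-2\kappa t+L(\tau-t)}.$$

Hence $t^+-t\ge ct$.

**Second step: A cross-section.**

Fix $x\in O$. By Lemma 3.2, $q(x(\tau))\le L_xe^{-c_0\tau}$, so (5.1) holds for large $\tau_0$.

This solution has arbitrarily late entrance times with $p(t)$ arbitrarily close to $C$. To see this, take a late time at which it is close to a point $p\in\omega(x)\cap C\cap A_\alpha$.

- If $|N_\alpha|\le e^{-\kappa\tau}$ at that time, then Lemma 4.1(a) produces an entrance time with $p(t)$ near $p$.
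- Otherwise, Lemma 4.1(b) brings the solution close to $\sigma_\alpha(p)\in C\cap A_\beta$ with $|N_\beta|<e^{-\kappa\tau}$, and the first case applies there.

Choose $\tau_0$ to be such an entrance time, with index $a_0=\alpha$ and $\operatorname{dist}(p(\tau_0),C)<r$. Let $\Pi$ be a small neighborhood of $x(\tau_0)$ in the hypersurface $\{|N_\alpha|=e^{-\kappa\tau_0}\}\subset X$. It is transverse to the flow.

We use coordinates $(p_0,h_\beta,h_\gamma)$ on $\Pi$, where $\Sigma=\sqrt{1-\Omega}\,p_0$. The derivatives of the embedding of $\Pi$ into $z$-space are bounded independently of $\tau_0$. Below, $\partial^k$ denotes any derivative of order $k$ in these coordinates.

For $y\in\Pi$, let $y(\tau)$ be the solution with $y(\tau_0)=y$. If $\Pi$ is small, then $q(y)\le2L_xe^{-c_0\tau_0}$. Lemma 3.2 then gives (5.1) for all these solutions, provided that $\tau_0$ is large.

Put $U_0:=\Pi$ and $t_0:=\tau_0$, and define recursively

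$$U_{n+1}:=\{y\in U_n:\operatorname{dist}(p_n,C)<2r\},\qquad t_{n+1}:=t_n^+,\qquad p_{n+1}:=p(t_{n+1}).$$

Let $a_n$ be the index of $t_n$. For $n\ge1$, the time $t_n$ is the first solution after $t_{n-1}$ of $h_{a_n}(y(\tau))=\kappa\tau$. At this time,

$$(h_{a_n}-\kappa\tau)'\le-m. \tag{5.3}$$

By induction, $U_n$ is open, $t_n$ and $p_n$ are smooth on $U_n$, and $a_0,\dots,a_n$ are locally constant there.

Write $s_n:=t_n-\tau_0$. By (5.2), $s_n\ge(1+c)^n-1$. Consequently,

$$b^n\le L_{b,\eta}\,e^{\eta s_n}\qquad\text{for all }b,\eta>0. \tag{5.4}$$

Implicit differentiation, with (5.3) and Lemma 3.3, gives

$$|\partial^kt_n|+|\partial^kp_n|\le L_{k,\eta}\,e^{\eta s_n}\qquad\text{for all }k\ge1,\ \eta>0. \tag{5.5}$$

The constants do not depend on $n$, because the equation for $t_n$ involves only the flow from $\tau_0$ to $t_n$.

**Third step: The error in one bounce.**

On $U_{n+1}$, put $\tilde p_n:=\sigma_{a_n}(p_{n+1})$. If the solution followed the map $\mathcal K$ exactly, this point would equal $p_n$. We claim that

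$$|\partial^k(\tilde p_n-p_n)|\le L_{k,\eta}\,e^{-2\kappa t_n+\eta s_n}\qquad\text{for all }k\ge0,\ 0<\eta\le\kappa. \tag{5.6}$$

Write $\alpha=a_n$ and $R:=\theta_\alpha(\Sigma/|\Sigma|)-\theta_\alpha(\Sigma)$. Near the Kasner circle, $R$ is $\Omega$ times a smooth function of $\Sigma$. We have

$$e_n:=\theta_\alpha(\tilde p_n)-\theta_\alpha(p_n)=\int_{t_n}^{t_{n+1}}\theta_\alpha'\,d\tau+R(y(t_{n+1}))-R(y(t_n)).$$

By (2.2), every term on the right is a monomial $e^{-h_i-h_l}$ times a smooth function of $\Sigma$. By (5.1) and (5.2), each of these monomials is at most $e^{-2\kappa\tau}$ at the times $\tau$ at which it is evaluated.

Differentiation in $z$ preserves the monomial as a factor. Lemma 3.3 therefore bounds every derivative of such a term, in $y$ and $\tau$, by

$$L_{k,\eta}\,e^{-2\kappa\tau+\eta(\tau-\tau_0)}.$$

This function of $\tau$ is decreasing and integrable. Differentiating the endpoints contributes the factors (5.5), which are absorbed by starting with a smaller $\eta$. Thus $e_n$ satisfies the bound in (5.6).

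Both $p_n$ and $\tilde p_n$ lie in a fixed compact subarc of $\operatorname{int}A_\alpha$, on which $\theta_\alpha$ is a coordinate. Hence $\tilde p_n-p_n=e_n\psi(p_n,e_n)$, where $\psi$ is smooth with bounded derivatives. Together with (5.5), this proves (5.6).

**Fourth step: Construction of $\Phi$.**

On $U_n$, define $\Phi_n:=G_n(p_n)$, with $G_n$ as in (2.3). These functions take values in the arc $A_{a_0}$, which we identify with an interval by arc length. On $U_{n+1}$,

$$\Phi_{n+1}-\Phi_n=G_n(\tilde p_n)-G_n(p_n).$$

The map $G_n$ is a composition of $n$ maps from a fixed finite set, so its $C^k$ norm is at most $L_kb_k^n$ for some constants $L_k, b_k$. By (5.4)–(5.6),

$$|\partial^k(\Phi_{n+1}-\Phi_n)|\le L_{k,\eta}\,e^{-2\kappa t_n+\eta s_n}. \tag{5.7}$$

Choose a smooth function $\chi:\mathrm K^\circ\to[0,1]$ that equals $1$ on $J_r$ and has support in $\{\operatorname{dist}(\cdot,C)<2r\}$. Set

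$$\chi_n:=\chi(p_0)\cdots\chi(p_n)\ \text{ on }U_n,\qquad \chi_n:=0\ \text{ elsewhere}.$$

By induction, $\chi_n$ is smooth on $\Pi$, and its support in $\Pi$ is contained in $U_{n+1}$. The Leibniz rule, (5.4) and (5.5) give $|\partial^k\chi_n|\le L_{k,\eta}e^{\eta s_n}$. Define

$$\Phi:=p_0+\sum_{n\ge0}\chi_n\,(\Phi_{n+1}-\Phi_n). \tag{5.8}$$

The derivatives of order $k$ of the $n$-th term are bounded by $L_ke^{-2\kappa\tau_0}e^{-\kappa s_n}$. Since $s_n\ge(1+c)^n-1$, the series converges in every $C^k$ norm, and

$$\|\Phi-p_0\|_{C^1}\le Le^{-2\kappa\tau_0}.$$

For large $\tau_0$, the map $\Phi:\Pi\to\mathrm K^\circ$ is therefore a $C^\infty$ submersion.

**Fifth step: $\Phi$ determines the fate.**

Let $y\in\Pi$, and suppose that $p_l\in J_r$ for all $l<n$. Then $\chi_l(y)=1$ for $l<n$, so $\Phi-\Phi_n$ is the tail of the series (5.8). By (5.2) and (5.7), this tail is at most $L_\eta e^{-2\kappa t_n+\eta s_n}$. The map $G_n^{-1}$ is $\Lambda^n$-Lipschitz, so (5.4) yields

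$$\operatorname{dist}\big(G_n^{-1}(\Phi(y)),\,p_n\big)\le Le^{-\kappa t_n}. \tag{5.9}$$

There are two cases.

*Case 1: there is a first $n$ with $p_n\notin J_r$.* For large $\tau_0$, the point $\hat p:=G_n^{-1}(\Phi(y))$ has distance at least $r/2$ from $C$. It thus lies in some $F_j$. Moreover, $y(t_n)$ is within $Le^{-\kappa\tau_0}$ of $\hat p$. By (4.1), $y\in B_j$. By Lemma 2.1, $\Phi(y)\in F_j$.

*Case 2: $p_n\in J_r$ for all $n$.* The arc $G_n(A_{a_n})$ contains $\Phi_n(y)$, meets $C$, and has length at most $2\pi\nu^n$. Since $\Phi_n(y)\to\Phi(y)$, we obtain $\Phi(y)\in C$.

By (5.9), $G_n^{-1}(\Phi(y))$ lies in $A_{a_n}$ for each $n$. By induction, it equals $\mathcal K^n(\Phi(y))$. Hence $y(t_n)$ is within $Le^{-\kappa t_n}$ of $\mathcal K^n(\Phi(y))$.

On $[t_n,t_{n+1}]$, with $\alpha=a_n$, equations (2.2), (5.1) and (5.2) show that

$$N_\beta,\quad N_\gamma,\quad \theta_\alpha(\Sigma)-\theta_\alpha(\mathcal K^n(\Phi(y))),\quad \Sigma^2+N_\alpha^2-1$$

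are all $O(e^{-\kappa t_n})$. The chords that start in $C$ cross $\mathrm K^\circ$ at angles bounded below. So $\Sigma$ is within $O(e^{-\kappa t_n})$ of the chord, and the solution is within $O(e^{-\kappa t_n/2})$ of the corresponding type II orbit. Thus $y$ follows the chain of $\Phi(y)$. In particular, it does not converge, and $y\in O$.

The two cases exhaust $\Pi$, and therefore

$$O\cap\Pi=\Phi^{-1}(C),\qquad B_j\cap\Pi=\Phi^{-1}(F_j).$$

**Sixth step: Conclusion.**

Extend $\Phi$ to a flow box around $x(\tau_0)$, constant along orbits. Pull it back to a neighborhood $U$ of $x$ by the time-$\tau_0$ map, which is a local diffeomorphism. The sets $O$ and $B_j$ are invariant, so this proves (ii).

Since $x\in O$ was arbitrary, every solution in $O$ follows a chain. Together with Proposition 3.1 and Lemma 4.2, this proves (i). ∎

**Remark 5.1.** The level sets of $\Phi$ over $C$ are $C^\infty$ hypersurfaces. For any $p\in C$, the orbit $\Gamma p$ is dense in $C$, and the chain of each of its points eventually merges with that of $p$. Hence solutions that eventually follow the chain of $p$ are dense in $O$.

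## 6 Proof of Theorem 1.1 (iii) and (iv)

### 6.1 The common boundary

We first show that $O$ meets every sector. Near a point of $C$, use $\Sigma/|\Sigma|$ and $N_1,N_2,N_3$ as coordinates on $M$. A small coordinate box intersects the given sector in a connected set $V$, and $V\cap E=\emptyset$ by Lemma 3.2. By Lemmas 2.1 and 4.2, $V$ meets all three basins. Since these are open and disjoint, they cannot cover $V$. Hence $V$ meets $O$.

Openness and disjointness also give $\partial B_j\subset O\cup E$. The inclusion $O\subset\partial B_j$ follows from (ii) and $C\subset\overline{F_j}$.

Now let $x\in E$ converge to an equilibrium $e$. The type $\mathrm{VI}_0$ set that contains $e$, with the same signs as $e$, is bounded and has $\mathrm K^\circ$ in its closure. Choose a point $z$ of this set in an open neighborhood of $\mathrm T_j$ given by Lemma 4.2. As shown in the proof of Proposition 3.1, the backward orbit of $z$ converges to $e$.

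Thus $x\in W^s(e)$ and $z\in W^u(e)$. By the Hartman-Grobman theorem, there are solutions that start arbitrarily close to $x$ and later pass arbitrarily close to $z$. These belong to $B_j$, so $x\in\partial B_j$. We conclude that $\partial B_j=O\cup E$ for each $j$.

By (ii), near each of its points $O$ is smoothly equivalent to $C\times\mathbb R^3$. Proposition 2.2 shows that the product of the $\delta$-dimensional measure on $C$ with Lebesgue measure gives balls of radius $\varepsilon$ centered on this set a mass comparable to $\varepsilon^{3+\delta}$. In small coordinate boxes, this implies the statements on Hausdorff measure and on the volume of $\varepsilon$-neighborhoods. A countable cover gives $\dim_HO=3+\delta$, which completes the proof of (iii). ∎

In particular, $B_1\cup B_2\cup B_3$ is open, dense and of full measure. Every open subarc of $S$ attracts an open set of solutions, by the proof of Lemma 4.2. Hence $S$ is the likely limit set of $X$, as asserted in [12, Conjecture 7.4].

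### 6.2 The limit of General Relativity

The surface $Y:=\mathbb H^2/\Gamma^+$ is a pair of pants of area $2\pi$ with three funnels attached. Its three boundary geodesics have length $\ell=2d$, where $d$ is the hyperbolic distance between two of the reflecting geodesics. The inversion circles have radius $\sqrt{v^{-2}-1}$, and their centers are $\sqrt3/v$ apart. Therefore

$$\cosh d=\frac{1+2v^2}{2(1-v^2)},\qquad \ell\sim\frac{8}{\sqrt3}\sqrt{v-\tfrac12}\quad\text{as }v\downarrow\tfrac12. \tag{6.1}$$

The next lemma is an instance of the small-eigenvalue asymptotics of Colbois and Burger, see [6]. We include the argument in order to fix the constant.

**Lemma 6.1.** *As $\ell\to0$, we have $\lambda_0(Y)\sim3\ell/(2\pi^2)$.*

*Proof.* Around each boundary geodesic the metric is $d\rho^2+\ell^2\cosh^2\!\rho\,ds^2$, with $s\in\mathbb R/\mathbb Z$ and $\rho>0$ in the funnel. Fix a small $\epsilon$, and define $\rho_\epsilon>0$ by $\ell\cosh\rho_\epsilon=\epsilon$.

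By the collar lemma [7], the three ends $\rho>-\rho_\epsilon$ are disjoint embedded cylinders. Their complement $Y_\epsilon$ has area between $2\pi-3\epsilon$ and $2\pi$. As $\ell\to0$, it converges to a truncated thrice-punctured sphere. Its Poincaré and trace constants thus remain bounded, for fixed $\epsilon$.

For the upper bound, take $f=1$ on $Y_\epsilon$ and

$$f(\rho)=\int_\rho^\infty\operatorname{sech}\Big/\int_{-\rho_\epsilon}^\infty\operatorname{sech}$$

on each end. Then $f\in H^1(Y)$, with $\int|\nabla f|^2=(3+o(1))\ell/\pi$ and $\int f^2\ge2\pi-3\epsilon$.

For the lower bound, it suffices to consider compactly supported $f$ with $\int f^2=1$ and $\mathcal E:=\int|\nabla f|^2\le\ell$. On $Y_{\epsilon/2}$, the function $f$ differs from its mean $\bar f$ by $o(1)$ in $H^1$.

Let $\psi$ vanish on $Y_\epsilon$, equal $1$ outside $Y_{\epsilon/2}$, and satisfy $0\le\psi\le1$ and $|\nabla\psi|\le2$. The spectrum of a hyperbolic cylinder starts at $1/4$, so

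$$\int(\psi f)^2\le4\int|\nabla(\psi f)|^2\le96\,\epsilon\bar f^2+o(1).$$

Hence $1\le(2\pi+96\epsilon)\bar f^2+o(1)$.

The mean of $f$ on each boundary circle of $Y_\epsilon$ is $\bar f+o(1)$. Apply the Cauchy-Schwarz inequality in $\rho$ to the circle means, and use $\int_{\mathbb R}\operatorname{sech}=\pi$. This shows that each end contributes at least $(\ell/\pi)(\bar f+o(1))^2$ to $\mathcal E$. Thus

$$\mathcal E\ge\frac{(3-o(1))\,\ell}{\pi(2\pi+96\epsilon)}.$$

Letting $\ell\to0$ and then $\epsilon\to0$ proves the lemma. ∎

Since $\lambda_0\to0$, Proposition 2.2 gives $\delta\to1$ and $1-\delta\sim\lambda_0$. By (iii) and (6.1),

$$4-\dim_HO=1-\delta\sim\frac{3}{2\pi^2}\cdot\frac8{\sqrt3}\sqrt{v-\tfrac12}=\frac{4\sqrt3}{\pi^2}\sqrt{v-\tfrac12}.$$

This proves (iv) and completes the proof of Theorem 1.1. ∎

## 7 Dynamical conjectures

In GR, the type VIII and IX solutions without local rotational symmetry oscillate [18], so the oscillatory set has dimension four. Theorem 1.1 shows how this dimension is recovered from the supercritical side. The oscillatory set has measure zero for every $v\in(1/2,1)$, but its codimension tends to zero at a square-root rate.

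The proof requires $v>1/2$ in two places: the uniform decay of the cross terms $N_\alpha N_\beta$, and the separation of the arcs $A_\alpha$. It makes no claim about the subcritical case, where the Kasner map is multivalued [3, 12], or about models with higher curvature terms.

The cutoffs in (5.8) prevent our construction from giving analytic functions. They equal one near each point of $O$ at every finite stage, which suggests the following.

**Conjecture 7.1.** *The level sets of $\Phi$ over $C$ are real analytic hypersurfaces.*

It would also be interesting to know whether the local model $C\times\mathbb R^3$ persists in the Hořava-Lifshitz models of [12, Appendix A] that have several curvature terms and a supercritical dominant term.

## References

[1] E. Beatriz, E. Bonotto and P. Lappicy, *The Bianchi IX attractor in modified gravity*, arXiv:2603.13104.

[2] F. Béguin and T. Dutilleul, *Chaotic dynamics of spatially homogeneous spacetimes*, Comm. Math. Phys. 399 (2023).

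[3] P. Lappicy and V. H. Daniel, *Chaos in spatially homogeneous Hořava-Lifshitz subcritical cosmologies*, arXiv:2112.13894.

[4] V. A. Belinskiĭ, I. M. Khalatnikov and E. M. Lifshitz, *Oscillatory approach to a singular point in the relativistic cosmology*, Adv. Phys. 19 (1970).

[5] B. Brehm, *Bianchi VIII and IX vacuum cosmologies: almost every solution forms particle horizons and converges to the Mixmaster attractor*, arXiv:1606.08058.

[6] M. Burger, *Small eigenvalues of Riemann surfaces and graphs*, Math. Z. 205 (1990).

[7] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[8] N. J. Cornish and J. J. Levin, *The mixmaster universe: a chaotic Farey tale*, Phys. Rev. D 55 (1997).

[9] T. Damour, M. Henneaux and H. Nicolai, *Cosmological billiards*, Class. Quantum Grav. 20 (2003).

[10] H. I. Freedman and P. Waltman, *Persistence in models of three interacting predator-prey populations*, Math. Biosci. 68 (1984).

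[11] C. Grebogi, S. W. McDonald, E. Ott and J. A. Yorke, *Final state sensitivity: an obstruction to predictability*, Phys. Lett. A 99 (1983).

[12] J. Hell, P. Lappicy and C. Uggla, *Bifurcations and chaos in Hořava-Lifshitz cosmology*, arXiv:2012.07614.

[13] P. Hořava, *Quantum gravity at a Lifshitz point*, Phys. Rev. D 79 (2009).

[14] J. Kennedy and J. A. Yorke, *Basins of Wada*, Physica D 51 (1991).

[15] S. Liebscher, J. Härterich, K. Webster and M. Georgi, *Ancient dynamics in Bianchi models: approach to periodic cycles*, Comm. Math. Phys. 305 (2011).

[16] C. T. McMullen, *Hausdorff dimension and conformal dynamics III: computation of dimension*, Amer. J. Math. 120 (1998).

[17] M. Reiterer and E. Trubowitz, *The BKL conjectures for spatially homogeneous spacetimes*, arXiv:1005.4908.

[18] H. Ringström, *Curvature blow up in Bianchi VIII and IX vacuum spacetimes*, Class. Quantum Grav. 17 (2000); *The Bianchi IX attractor*, Ann. Henri Poincaré 2 (2001).

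[19] H. Sprink and P. Lappicy, *Stable manifolds of heteroclinic chains in Hořava-Lifshitz cosmology*, arXiv:2610.18283.

[20] S. J. Patterson, *The limit set of a Fuchsian group*, Acta Math. 136 (1976); D. Sullivan, *The density at infinity of a discrete group of hyperbolic motions*, Publ. Math. IHÉS 50 (1979); D. Sullivan, *Related aspects of positivity in Riemannian geometry*, J. Differential Geom. 25 (1987).

[21] J. Wainwright, M. J. Hancock and C. Uggla, *Asymptotic self-similarity breaking at late times in cosmology*, Class. Quantum Grav. 16 (1999).
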